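\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate}

\def\k{\Bbbk}\def\C{\mathbb{C}}\def\P{\mathbb{P}}
\def\cO{\mathcal O}\def\cJ{\mathcal J}\def\cG{\mathcal G}\def\cm{\mathfrak m}
\def\di{\partial}\def\la{\lambda}\def\La{\Lambda}
\DeclareMathOperator{\Bif}{Bif}\DeclareMathOperator{\Cau}{Cau}
\DeclareMathOperator{\Max}{Max}\DeclareMathOperator{\Dis}{Dis}
\DeclareMathOperator{\Jac}{Jac}\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\title[Bifurcation diagrams determine the singularity]{Singularities determined by their bifurcation diagrams, and results of Wirthm\"uller type for caustics and in positive characteristic}
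\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Take a function-germ with an isolated critical point, over $\C$ or over an algebraically closed field of characteristic $\neq2,3$. Its bifurcation diagram is the union of the caustic and the Maxwell set in the base of the miniversal unfolding. We prove the following.
\begin{itemize}
\item Two germs have isomorphic bifurcation diagrams iff they are stably left-right equivalent.
\item Every isomorphism of the diagrams is induced by a left-right equivalence of the unfoldings.
\item Wirthm\"uller's theorem (the discriminant determines the hypersurface singularity) holds in these positive characteristics, where the Mather-Yau theorem fails.
\item The caustic alone determines the Milnor algebra. Over $\C$ it determines the hypersurface singularity in corank $\le2$ and in the weighted homogeneous case.
\end{itemize}
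\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Let $f:(\C^n,o)\to(\C,o)$ have an isolated critical point, of Milnor number $\mu$. The miniversal unfolding of $f$ produces two classical hypersurfaces, see e.g. \cite{AGV}, \cite{Hertling}. The discriminant, $\Dis_f\subset(\C^\mu,o)$, consists of the deformations with singular zero level. The bifurcation diagram of functions, $\Bif_f\subset(\C^{\mu-1},o)$, consists of the deformations with fewer than $\mu$ distinct critical values. It is the union of the caustic (a critical point degenerates) and the Maxwell set (two critical values coincide).

Several objects attached to $f$ are known to remember the singularity. The Tjurina algebra determines the contact class, \cite{Mather-Yau}. So does the discriminant, \cite{Wirthmuller}; for extensions to other maps see \cite{Gaffney-Wilson}, \cite{dPGW}. The Milnor algebra, with the class of $f$ marked in it, determines the right class, \cite{Scherk}. This leaves the question: ``Does the bifurcation diagram determine the singularity, and up to which equivalence?''

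The known results on $\Bif_f$ are of infinitesimal nature. It is a free divisor, and its logarithmic vector fields correspond to the powers of the unfolding, \cite{Lyashko}, \cite{Terao}, \cite{Bruce}. This describes the flows that preserve one diagram, but it does not compare the diagrams of two given germs. To our knowledge the question has not been answered, even over $\C$. The argument for the discriminant does not carry over. The normalization of $\Dis_f$ is the whole critical space of the unfolding, while $\Bif_f$ has dimension one less. Moreover, $\Bif_f$ shows where two critical values coincide, but it shows neither these values nor the critical points that take them.

We show that $\Bif_f$ is a complete invariant for the \emph{left-right} equivalence. In particular it is strictly finer than the discriminant. No vector fields are integrated, so the proof works in all characteristics except $2,3$.

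\subsection{The structure/contents of the paper}
\begin{enumerate}[\S 1]\setcounter{enumi}{1}
\item fixes the notations and lists the results that we quote.

\item describes the diagram outside a subset of codimension three. It is used through two consequences: the caustic is an intrinsically distinguished component of the diagram, and every component of the Maxwell set passes through points of type $A_3$.

\item contains two reconstruction statements.
\begin{enumerate}[\S4.1]
\item recovers an unfolding from its restriction to the critical space.
\item recovers the critical space, with its projection to the base, from the caustic. Over $\C$ this statement is of the kind proved in \cite{Gaffney-Wilson}, \cite{dPGW}.
\end{enumerate}
Both proofs use the substitution from Tougeron's implicit function theorem, \cite{Tougeron}.

\item contains the main result, theorem \ref{Thm.Main}. The new step is to recover the critical values, up to reparametrization, from the Maxwell set. The two critical points that have the same value are recognized near an $A_3$-point, from the branching of the critical space alone.

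\item treats the other hypersurfaces.
\begin{enumerate}[\S6.1]
\item extends Wirthm\"uller's theorem for hypersurfaces to characteristic $\ge5$.
\item asks what the caustic remembers without the Maxwell set. Here our answer is only partial, see remark \ref{Rem.Open}.
\end{enumerate}
\end{enumerate}

\section{Notations and conventions}
\subsection{Germs and equivalences}
\begin{enumerate}[\bf i.]
\item The field $\k$ is algebraically closed, with $char(\k)\neq2,3$. The ring $(\cO_n,\cm)$ is either $\k\langle x\rangle$, the algebraic power series in $x=(x_1,\dots,x_n)$, or $\C\{x\}$. For $\k[[x]]$ see corollary \ref{Cor.Formal}.

Germs are represented on small \'etale, resp. Euclidean, neighborhoods. A ``point'' is a $\k$-point of a representative. The representatives of irreducible germs are taken irreducible.

\item For $f\in\cm^2$ put $\Jac(f)=(\di_{x_1}f,\dots,\di_{x_n}f)$ and $Q_f=\cO_n/\Jac(f)$. We assume $3\le\mu:=\dim_\k Q_f<\infty$. (The germs with $\mu\le2$ are $A_1$ and $A_2$, and are distinguished by the dimension of the base.)

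\item Germs $f,g\in\cO_n$ are left-right equivalent if $g\circ\Psi=\theta\circ f$, for some automorphisms $\Psi$ of $(\k^n,o)$ and $\theta$ of $(\k,o)$. They are right equivalent if one can take $\theta=Id$. They are contact equivalent if $(g\circ\Psi)=(f)$. The word ``stably'' allows one first to add non-degenerate quadratic forms in new variables.
\end{enumerate}

\subsection{Unfoldings and their hypersurfaces}
An unfolding $F(x,\la)=F_\la(x)$ of $f=F_o$, with the base $\La=(\k^{\mu-1},o)$, is called miniversal if the elements $1,\di_{\la_1}F|_{\la=o},\dots,\di_{\la_{\mu-1}}F|_{\la=o}$ give a basis of $Q_f$. Its critical space is
\[
C=C_F:=V(\di_xF)\subset(\k^n,o)\times\La,\qquad\text{with the projection }\ \pi=\pi_F:C\to\La.
\]
Here $\di_xF$ is the column of partial derivatives. The map $\pi$ is finite and flat, of degree $\mu$. By Nakayama, the elements $1,\di_{\la_1}F,\dots,\di_{\la_{\mu-1}}F$ form an $\cO_\La$-basis of $\cO_C$. Hence at every point $\la$ near $o$ we have the isomorphism
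\begin{equation}\label{Eq.KS}
\k\oplus T_\la\La\xrightarrow{\ \sim\ }\bigoplus_{p\in\pi^{-1}(\la)}\cO_{\k^n,p}/\Jac(F_\la),\qquad(c,\xi)\mapsto c+\xi(F).
\end{equation}
Let $H$ be the Hessian matrix of $F$ in the $x$-variables. Then $\Omega_{C/\La}=\coker(H|_C)$. Thus $\Sigma=\Sigma_F:=V(\det H)\subset C$ is the ramification scheme of $\pi$.

Let $\chi\in\cO_\La[t]$ be the characteristic polynomial of the multiplication by $F$ on $\cO_C$. Its roots are the critical values of $F_\la$, and $\chi|_{\la=o}=t^\mu$.

\begin{Definition} The following germs are taken with their reduced structure.
\begin{enumerate}[\bf 1.]
\item The discriminant is $\Dis_f:=V(\chi)\subset\La\times(\k,o)$.
\item The bifurcation diagram, $\Bif_f\subset\La$, is the locus where $\chi$ has a multiple root.
\item The caustic is $\Cau_f:=\pi(\Sigma)$. The Maxwell set, $\Max_f$, is the union of those components of $\Bif_f$ that do not lie in $\Cau_f$.
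\end{enumerate}
\end{Definition}
An isomorphism $\Bif_f\cong\Bif_g$ means an isomorphism of the ambient germs that takes one diagram onto the other. The same applies to caustics and discriminants.

\subsection{The quoted results}\label{Sec.Quoted}
\begin{enumerate}[\bf i.]
\item (Versality.) If $F$ is miniversal then every unfolding of $f$ has the form $F(\Psi(x,s),\phi(s))+c(s)$, with $\Psi(x,o)=x$. For $\C\{x\}$ see \cite{AGV}. For $\k\langle x\rangle$ and $\k[[x]]$, in any characteristic, see \cite[\S5.2]{Kerner}.

If the second unfolding is miniversal too, then $\phi$ is invertible, by comparing the derivatives in $Q_f/\k\cdot1$. Thus the four hypersurfaces depend, up to isomorphism, on $f$ only.

\item (The Morse lemma with parameters.) After a coordinate change over $\La$ one has $F=F_0(x',\la)+q(x'')$, where $q$ is a non-degenerate quadratic form and $f_0:=F_0|_{\la=o}\in\cm^3$. Here $F_0$ is miniversal for $f_0$, and it has the same data $(C,\pi,F|_C)$. The number of variables $x'$ is the corank of $f$.

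For an automorphism $\theta$ of $(\k,o)$, and a unit $u(x')$, this lemma turns $\theta\circ(f_0+q)$ into $\theta\circ f_0+q$, and $u\cdot(f_0+q)$ into $uf_0+q$. Therefore, to prove that two germs are stably equivalent, we can assume that they lie in $\cm^3$.

\item (Mather-Yau, \cite{Mather-Yau}.) If $f,g\in\C\{x\}$ have isolated critical points and $(f)+\Jac(f)=(g)+\Jac(g)$, then they are contact equivalent. This is used in \S\ref{Sec.Caustic} only.
\end{enumerate}

\section{The bifurcation diagram in codimension two}
In this section $F$ is a miniversal unfolding of $f$.

\subsection{Transversality}
Let $\cJ=\cO_n/\cm^5$ be the space of $4$-jets, and let $\cJ^{cr}\subset\cJ$ consist of the jets with no linear term. Let $\cG$ be the group of $4$-jets of automorphisms of $(\k^n,o)$. Denote by $C^{(s)}\subset C\times_\La\dots\times_\La C$ the space of $s$-tuples of distinct critical points.

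\begin{Lemma}\label{Lem.Transversality}
The following map is smooth:
\[
C^{(s)}\times\k\times\cG^s\to(\cJ^{cr})^s,\qquad(\la,\{p_i\},c,\{\gamma_i\})\mapsto\big\{jet_4\big(c+F_\la(p_i+\gamma_i(x))\big)\big\}_i.
\]
\end{Lemma}
\begin{proof}
The same formula defines a map to $\cJ^s$ on the smooth space where the distinct points $p_i$ are not required to be critical. Our map is its base change to $(\cJ^{cr})^s$. By equivariance it is enough to check that the differential is surjective when all $p_i$ are critical and all $\gamma_i=Id$. The variations of $p_i$ and $\gamma_i$ give the image of $\Jac(F_\la)$ in the $i$'th copy of $\cJ$. The variations of $c$ and $\la$ span the quotient by these images, by \eqref{Eq.KS}.
\end{proof}

In particular $C^{(s)}$ is smooth, of dimension $\mu-1$. Take a condition on $s$-tuples of jets that is invariant under $\cG^s$ and under adding a common constant. By the lemma it has the same codimension in $C^{(s)}$ as in $(\cJ^{cr})^s$.

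A critical point is of type $A_i$, for $i=1,2,3$, if it is right equivalent to $const+x_1^{i+1}+x_2^2+\dots+x_n^2$. These types have codimensions $0,1,2$ in $\cJ^{cr}$. All the remaining jets form a subset of codimension $3$.

\subsection{The local forms}
\begin{Lemma}\label{Lem.List}
\begin{enumerate}[\bf 1.]
\item $\Bif_f$ is a hypersurface. Outside a subset of codimension $3$ in $\La$, each of its points has one of the following types.
\[
\begin{array}{l|c|l}
\text{type}&\text{codimension}&\text{local equation of }\Bif_f\\\hline
(A_2)&1&a\\
(A_1{=}A_1)&1&u\\
\text{two of the above, at distinct critical values}&2&uv\\
(A_1{=}A_1{=}A_1)&2&uv(u-v)\\
(A_2{=}A_1)&2&a(4a^3+27u^2)\\
(A_3)&2&b(8a^3+27b^2)
\end{array}
\]
Here ``$=$'' stands for equal critical values. The critical points not mentioned are of type $A_1$, and no other critical values coincide. In each row the letters are a part of a local coordinate system. In the last row $\Max_f=V(b)$ and $\Cau_f=V(8a^3+27b^2)$.
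\item The germ $\Sigma$ is normal, $\Cau_f$ is irreducible, and $\Sigma\to\Cau_f$ is the normalization.
\end{enumerate}
\end{Lemma}
\begin{proof}
{\bf 1.} Each coincidence of critical values adds one to the codimension. So the list of types follows from lemma \ref{Lem.Transversality}.

Near a critical point of type $A_i$ the versality brings $F$ to the form $x_1^{i+1}+\sum_{j=0}^{i-1}c_j(\la)x_1^j+x_2^2+\dots+x_n^2$. Take the functions $c_j$, $j\ge1$, for all the critical points. Take also the differences between the function $c_0$ of one chosen critical point and those of the others. By \eqref{Eq.KS} these $\mu-1$ functions, shifted by constants, are local coordinates on $\La$. It remains to compute in one variable.
\begin{itemize}
\item On the critical space of $x^3+ax+c_0$ one has
\begin{equation}\label{Eq.A2}
3x^2+a=0,\qquad F=c_0+\tfrac23ax,\qquad 27(F-c_0)^2+4a^3=0.
\end{equation}
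This gives the rows that contain $A_2$.
\item The function $x^4+ax^2+bx+c_0$ has a degenerate critical point iff $8a^3+27b^2=0$. If two distinct critical points have the same value, then it is a square plus a constant, i.e. $b=0$. Over $V(b)$ the critical space is $V(x)\cup V(2x^2+a)$, and the two points of $V(2x^2+a)$ have the same value.
\end{itemize}

{\bf 2.} The determinant of the generic symmetric matrix defines a hypersurface that is smooth at the matrices of corank one. Hence it is singular in codimension $\ge2$ only, and thus it is normal. By lemma \ref{Lem.Transversality} the germ $\Sigma$ is normal, in particular irreducible. A general point of $\Cau_f$ is of type $(A_2)$, and there the finite map $\Sigma\to\Cau_f$ is an isomorphism, by \eqref{Eq.A2}.
\end{proof}

We record what the last computation says about the pair of points with the same value:
\begin{equation}\label{Eq.Pair}
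\parbox{0.85\textwidth}{\em Near a point of type $(A_3)$, exactly one local branch of $\pi^{-1}(\Max_f)$ has degree two over $\Max_f$, and the others have degree one. This branch consists of the pairs of critical points with the same value.}
\end{equation}

\subsection{The components of the Maxwell set}
The Maxwell set can be reducible, e.g. for $D_4$. We need points of type $(A_3)$ on each of its components.

\begin{Lemma}\label{Lem.A3}
\begin{enumerate}[\bf 1.]
\item There exists a subgerm of $\La$, of codimension two, whose general point is of type $(A_3)$.
\item Every irreducible component $M$ of $\Max_f$ contains such a subgerm.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $Z\subset C\times\P^{n-1}$ consist of the pairs $(p,[w])$ such that $H(p)w=0$, and the cubic term of $F_\la$ at $p$ vanishes on $w$. These two conditions together are independent of the coordinates. In $\cJ^{cr}\times\P^{n-1}$ they define a vector bundle over $\P^{n-1}$, of codimension $n+1$, whose general jet is of type $A_3$. By lemma \ref{Lem.Transversality}, $Z$ has pure dimension $(\mu-1)+(n-1)-(n+1)=\mu-3$, and the critical points of type $A_3$ are dense in $Z$. At such points $[w]$ is determined by $p$. Hence every component of $Z$ has an image of codimension two in $\La$. By lemma \ref{Lem.List} the general point of this image is of type $(A_3)$.

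{\bf 1.} We show that $Z$ has a point over the origin. If the corank of $f$ is at least two, then the cubic term of $f$ has a non-trivial zero on the kernel of the Hessian. If the corank is one, then this term vanishes on the kernel, as $\mu\ge3$.

{\bf 2.} A general point of $M$ is of type $(A_1{=}A_1)$. Let $p\neq q$ be the critical points with the same value. Take the closure of the set of all such triples $(p,q,[q-p])$,
\[
W\subset(C\times_\La C)\times\P^{n-1}.
\]
It has pure dimension $\mu-2$ and is proper over $\La$. Thus $W$ has a point over the origin, and there $p=q$. On $W$ the vector $q-p$ is proportional to $w$, so the locus $\{p=q\}\subset W$ is locally given by one equation. Therefore this locus has a component $W_0$, of dimension $\mu-3$, that meets the fibre over the origin.

We claim that $W_0\subseteq Z$. Through a point of $W_0$ take a formal arc in $W$, with parameter $s$, that does not lie in $\{p=q\}$. Along it $q=p+\epsilon w$, where $0\neq\epsilon\in(s)\subset\k[[s]]$. In $\k[[s,\tau]]$ the series $F_\la(p+\tau w)-F_\la(p)$ is divisible by $\tau^2(\tau-\epsilon)^2$, and the entries of $\di_xF_\la(p+\tau w)$ are divisible by $\tau(\tau-\epsilon)$. At $s=0$ we get the divisibility by $\tau^4$ and by $\tau^2$. These give the two conditions that define $Z$.

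By dimensions, $W_0$ is a component of $Z$. Its image lies in $M$.
\end{proof}

\begin{Corollary}\label{Cor.Intrinsic}
Let $\phi:\Bif_f\cong\Bif_g$ be an isomorphism. Let $T$ be an irreducible subgerm of codimension two whose general point is of type $(A_3)$ for $f$. Then the general point of $\phi(T)$ is of type $(A_3)$ for $g$. Moreover, $\phi(\Cau_f)=\Cau_g$ and $\phi(\Max_f)=\Max_g$.
\end{Corollary}
\begin{proof}
The general point of $\phi(T)$ appears in the list of lemma \ref{Lem.List}. In that list only $(A_3)$ has a triple hyperplane as its tangent cone. This proves the first statement. Such $T$ exists, by lemma \ref{Lem.A3}. At a point of type $(A_3)$ the caustic is the only singular branch of the diagram. As both caustics are irreducible, $\phi$ takes one onto the other. Then $\phi$ matches also the remaining components.
\end{proof}

\section{Two reconstruction statements}
\subsection{The unfolding from its restriction to the critical space}
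Here the unfoldings need not be miniversal.

\begin{Proposition}\label{Prop.Unfolding}
Let $F,G$ be unfoldings, over the same smooth germ $\La$, of germs $f,g\in\cm^3$ with finite Milnor numbers. Suppose $C_F$ is smooth and $\det H$ is not identically zero on $C_F$. Let $\psi:C_F\to C_G$ be an isomorphism over $\La$.
\begin{enumerate}[\bf 1.]
\item The germs $f,g$ have the same number of variables, $n$, and $\psi$ extends to an automorphism $\Psi$ of $(\k^n,o)\times\La$ over $\La$.
\item If $G\circ\psi=F|_{C_F}$, then $\Psi$ can be chosen to satisfy $G\circ\Psi=F$.
\end{enumerate}
\end{Proposition}
\begin{proof}
{\bf 1.} Over $\la=o$ we get $Q_f\cong Q_g$. As $\Jac(f),\Jac(g)\subseteq\cm^2$, the number of variables is the embedding dimension of this algebra. Lift the elements $\psi^*(x_i)\in\cO_{C_F}$ to functions $\Psi_i(x,\la)$. At $\la=o$ they span $\cm/\cm^2$. Hence they define the needed automorphism.

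{\bf 2.} By part 1 we can assume $(\di_xF)=(\di_xG)=:I$ and $G-F\in I$. Write $G-F=h^t\cdot\di_xF$, for a column $h$. Differentiating in $x$ we get $Hh\equiv0$ modulo $I$. The ring $\cO_{C_F}$ is a domain, in which $\det H\neq0$. Hence the entries of $h$ lie in $I$, and
\[
G-F=(\di_xF)^t\cdot E\cdot\di_xF\qquad\text{for a square matrix }E(x,\la).
\]
Expand $F(x+y,\la)=F+y^t\cdot\di_xF+y^t\cdot S(x,\la,y)\cdot y$. As $f\in\cm^3$, the matrix $S$ can be taken to vanish at the origin. Substitute $y=Y\cdot\di_xF$, with an unknown matrix $Y$. To get $F(x+y,\la)=G$ it is enough to solve
\[
Y^t+Y^t\cdot S(x,\la,Y\di_xF)\cdot Y=E.
\]
At $(x,\la)=o$ the left hand side is just $Y^t$. So the implicit function theorem gives a solution $Y(x,\la)$. The map $x\mapsto x+Y\di_xF$ is invertible, because $\Jac(f)\subseteq\cm^2$, and it is the identity on $C_F$. Its inverse is the needed automorphism.
\end{proof}

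\subsection{The critical space from the caustic}
\begin{Proposition}\label{Prop.Caustic}
Let $F,G$ be miniversal unfoldings of $f,g\in\cm^3$, with the same base $\La$ and the same caustic. Then $C_F\cong C_G$ over $\La$.
\end{Proposition}
\begin{proof}
{\bf Step 1.} By lemma \ref{Lem.List} both $\Sigma_F$ and $\Sigma_G$ normalize the caustic. Hence we have an isomorphism $\alpha:\cO_{\Sigma_F}\to\cO_{\Sigma_G}$ of $\cO_\La$-algebras.

Let $n$ be the number of variables of $f$. The Hessian determinant of $f$ lies in $\cm^2$. Indeed, for $n\ge2$ this holds as $f\in\cm^3$, while for $n=1$ the assumption $\mu\ge3$ gives $f\in\cm^4$. Therefore the fibres of $\Sigma_F$ and of $C_F$ over $o\in\La$ have the same cotangent space, of dimension $n$. The same holds for $g$. Thus $g$ also depends on $n$ variables, and both $d\pi_F|_o$ and $d\pi_G|_o$ have rank $\mu-1-n$.

Take general linear coordinates on $\La$, and let $y$ be the first $\mu-1-n$ of them. Put $z=x|_{C_F}$, and let $z'$ be a lift of $\alpha(z)$ to $\cO_{C_G}$. Then $(y,z)$ are coordinates on $C_F$, and $(y,z')$ are coordinates on $C_G$. Identify $C_F$ with $C_G$ by these coordinates. This identification induces $\alpha$, in particular $\Sigma_F=\Sigma_G=:\Sigma$. We get
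\[
\pi_F=(y,P(y,z)),\qquad\pi_G=(y,P+\Delta h),\qquad\text{where }\ \Delta:=\det(\di_zP),\quad\Sigma=V(\Delta).
\]
Here $P,h$ are columns of length $n$. The entries of $P(o,z)$ define the algebra $Q_f$. So they lie in $(z)^2$, and for $n=1$ in $(z)^3$. In both cases $\Delta(o,z)\in(z)^2$.

{\bf Step 2.} The Jacobian determinant of $\pi_G$ vanishes on $\Sigma$. Denote by $d_z\Delta$ the row of the derivatives of $\Delta$. Then, modulo $\Delta$,
\[
0\equiv\det(\di_zP+h\cdot d_z\Delta)\equiv d_z\Delta\cdot\adj(\di_zP)\cdot h.
\]
At a general point of $\Sigma$ the map $\pi_F$ is a fold, see \eqref{Eq.A2}. There the image of $\adj(\di_zP)$ is the line $\ker(\di_zP)$, and $d_z\Delta$ does not vanish on this line. Hence $\adj(\di_zP)\cdot h$ vanishes on $\Sigma$. As $\Sigma$ is reduced, $\adj(\di_zP)\cdot h=\Delta v$ for a column $v$. Therefore $h=\di_zP\cdot v$.

{\bf Step 3.} Expand $P(y,z+\zeta)=P+\di_zP\cdot\zeta+S_{y,z,\zeta}(\zeta,\zeta)$, where $S$ is a column of bilinear forms. Substitute $\zeta=\Delta w$, with an unknown column $w$. To get $P(y,z+\Delta w)=P+\Delta h$ it is enough to solve
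\[
w+\adj(\di_zP)\cdot S_{y,z,\Delta w}(w,w)=v.
\]
At $(y,z)=o$ the second summand vanishes identically in $w$. Indeed, for $n\ge2$ the adjugate matrix vanishes at the origin, and for $n=1$ so does $S$. The implicit function theorem gives a solution $w(y,z)$. The map $(y,z)\mapsto(y,z+\Delta w)$ is invertible, as $\Delta(o,z)\in(z)^2$. Its composition with $\pi_F$ is $\pi_G$.
\end{proof}

\section{The bifurcation diagram determines the left-right class}
\begin{Theorem}\label{Thm.Main}
\begin{enumerate}[\bf 1.]
\item Let $F,G$ be miniversal unfoldings of $f,g\in\cm^3$, and let $\phi:\Bif_f\cong\Bif_g$ be an isomorphism. Then $f,g$ have the same number of variables, and
\[
G\big(\Psi(x,\la),\phi(\la)\big)=\Theta\big(F(x,\la),\la\big)
\]
for some automorphisms $(\Psi,\la)$ of $(\k^n,o)\times\La$ and $(\Theta,\la)$ of $(\k,o)\times\La$.
\item Two germs have isomorphic bifurcation diagrams iff they are stably left-right equivalent.
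\end{enumerate}
\end{Theorem}
\begin{proof}
{\bf 1.} Identify the two bases by $\phi$.

{\bf Step 1.} By corollary \ref{Cor.Intrinsic} the unfoldings have the same caustic and the same Maxwell set. By proposition \ref{Prop.Caustic} we identify their critical spaces over $\La$. Thus we have one finite map, $\pi:C\to\La$, and two functions on $C$, the restrictions of $F$ and $G$. Denote them by $\bar F,\bar G$.

{\bf Step 2.} Let $M$ be an irreducible component of the Maxwell set. Over a general point of $M$ exactly two points of $C$ have the same value of $\bar F$, and exactly two have the same value of $\bar G$. We claim that these two pairs coincide.

Let $M_F,M_G\subset\pi^{-1}(M)$ be the closures of the sets formed by these pairs. Both are unions of irreducible components of $\pi^{-1}(M)$, each mapping onto $M$. By lemma \ref{Lem.A3} and corollary \ref{Cor.Intrinsic}, $M$ contains a point that is of type $(A_3)$ both for $F$ and for $G$. By \eqref{Eq.Pair}, over a neighborhood of this point each of $M_F,M_G$ is the unique branch of $\pi^{-1}(M)$ of degree two. So $M_F=M_G$ over this neighborhood. As every component of $M_F$ and of $M_G$ maps onto $M$, we get $M_F=M_G$.

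{\bf Step 3.} We prove the equality of subrings, $\cO_\La[\bar F]=\cO_\La[\bar G]\subset\cO_C$.

The function $\bar F$ separates the points of a general fibre of $\pi$. Hence $\cO_\La[\bar F]\cong\cO_\La[t]/(\chi)$, and there is a unique presentation
\[
\bar G=\sum\nolimits_{i=0}^{\mu-1}\theta_i(\la)\bar F^i,\qquad\text{with $\theta_i$ in the fraction field of }\cO_\La.
\]
The coefficients $\theta_i$ are regular outside $\Bif_f$. As $\La$ is smooth, it is enough to check their regularity at a general point $\la$ of each component of $\Bif_f$. Let $\hat\cO$ be the completed local ring of $\La$ at this point. We should verify: $\bar G\in\hat\cO[\bar F]$. This ring splits into factors, one for each critical value of $F_\la$. A value taken at a single point of type $A_1$ imposes no condition. There remain two cases.
\begin{itemize}
\item {\bf Type $(A_2)$.} By \eqref{Eq.A2} the completed local ring of $C$ at the degenerate point is $\hat\cO\oplus\hat\cO x$. The subring generated by $\bar F$ is $\hat\cO+a\cdot(\hat\cO\oplus\hat\cO x)$, where $(a)$ is the ideal of the caustic. This description depends on $\pi$ only. Therefore $\bar G$ generates the same subring.
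\item {\bf Type $(A_1{=}A_1)$.} On the two relevant sheets the ring of $C$ is $\hat\cO\times\hat\cO$. The subring generated by $\bar F$ consists of the pairs of functions that agree on $M=V(u)$. By Step 2 it contains $\bar G$.
\end{itemize}
Thus $\bar G\in\cO_\La[\bar F]$. The other inclusion follows by symmetry.

{\bf Step 4.} Put $\Theta(t,\la)=\sum_i\theta_i(\la)t^i$. Then $\Theta(0,o)=0$. By Step 3 the element $\Theta(t,o)$ generates the algebra
\[
\cO_\La[\bar F]\otimes_{\cO_\La}\k\cong\k[t]/(t^\mu).
\]
Hence $\di_t\Theta(0,o)\neq0$, i.e. $(\Theta,\la)$ is an automorphism. Therefore the unfolding $\Theta(F,\la)$ has the critical space $C$, and on $C$ its Hessian matrix is a unit multiple of $H$. It unfolds a germ in $\cm^3$, and its restriction to $C$ is $\bar G$. Now apply part 2 of proposition \ref{Prop.Unfolding} to $\Theta(F,\la)$ and $G$.

{\bf 2.} The part $\Rightarrow$ is part 1 at $\la=o$, combined with \S\ref{Sec.Quoted}.ii.

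For the part $\Leftarrow$, recall that coordinate changes and quadratic summands do not affect the diagram. So let $g=\theta\circ f$. Choose $F=f+\sum\la_ie_i$, where $\{e_i\}$ go to a basis of the maximal ideal of $Q_f=Q_g$. The elements $\theta'(f)e_i$ also go to a basis of this ideal. Hence $\theta\circ F$ is a miniversal unfolding of $g$. It has the same bifurcation diagram as $F$.
\end{proof}

\begin{Corollary}\label{Cor.Formal}
Part 2 of theorem \ref{Thm.Main} holds also for $f,g\in\k[[x]]$, with formal isomorphisms and formal equivalences.
\end{Corollary}
\begin{proof}
The proof of the part $\Leftarrow$ is unchanged. A power series with finite Milnor number is right equivalent to a polynomial, \cite{BGM}. So we can assume that $f,g$ and their unfoldings are polynomial. Let $b_f,b_g\in\k\langle\la\rangle$ be reduced equations of the diagrams. They remain reduced in $\k[[\la]]$. A formal isomorphism gives a formal solution $(\phi,u)$ of the equation $b_g(\phi)=u\cdot b_f$, with $\phi$ invertible and $u$ a unit. By Artin approximation, \cite{Artin}, there is an algebraic solution with the same $1$-jet. Apply the theorem to it.
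\end{proof}

\begin{Example} Let $\k=\C$.
\begin{enumerate}[\bf i.]
\item The diagram does not determine the right class. Take $f_c=x^p+y^q+z^r+c\,xyz$, with $c\neq0$ and $\kappa:=\frac1p+\frac1q+\frac1r<1$. Here $c$ is a modulus for the right equivalence, \cite{AGV}. But $s^{-1}f_c(s^{1/p}x,s^{1/q}y,s^{1/r}z)=f_{cs^{\kappa-1}}$. Hence all these germs have isomorphic diagrams.

\item The diagram is strictly finer than the discriminant. Take $f=x^6+y^6+x^4y^3$. The monomials $x^iy^j$, with $i,j\le4$, form a basis of $Q_f$. In this algebra $f=-\frac16x^4y^3$, and $f^2=0$. Thus $yf\notin\C\{f\}+\Jac(f)$. So, in a jet space of high order, the left-right orbit of $f$ has smaller dimension than its contact orbit. Therefore the germs that are contact equivalent to $f$ have infinitely many non-isomorphic bifurcation diagrams. Their discriminants are all isomorphic.
\end{enumerate}
\end{Example}

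\section{Results of Wirthm\"uller type}
\subsection{The discriminant, in characteristic $\neq2,3$}
For $\k=\C$ the next statement is due to \cite{Wirthmuller}.

\begin{Theorem}\label{Thm.Discriminant}
If $\Dis_f\cong\Dis_g$ then $f,g$ are stably contact equivalent.
\end{Theorem}
\begin{proof}
Assume $f,g\in\cm^3$. Take the map $\mathbf F=(\la,F):(\k^n,o)\times\La\to\La\times(\k,o)$. Its critical space is $C_F$. The map $C_F\to\Dis_f$ is finite, and it is an isomorphism over the complement of $\Bif_f$. Hence it is the normalization. Along $C_F$ the image of $d\mathbf F$ is the hyperplane $dt=\sum\di_{\la_i}F\,d\la_i$. At a general point this is the tangent hyperplane of $\Dis_f$. Thus the image of $d\mathbf F|_o$ is determined by $\Dis_f$, as the limit of the tangent hyperplanes.

Compose the corresponding map for $g$ with the given isomorphism. We get a map $\mathbf G$ to $\La\times(\k,o)$, whose discriminant is $\Dis_f$. The images of $d\mathbf G|_o$ and $d\mathbf F|_o$ coincide. Therefore the $\La$-component of $\mathbf G$ is a submersion, and in suitable coordinates on the source $\mathbf G=(\la,G_1(x,\la))$. The germ $g_1:=G_1|_{\la=o}$ defines the fibre $\mathbf G^{-1}(o)\cong V(g)$. So $g_1$ is contact equivalent to $g$, and $g_1\in\cm^3$.

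Both $C_F$ and $C_{G_1}$ normalize $\Dis_f$. Hence they are isomorphic over $\La\times(\k,o)$. In particular the Milnor number of $g_1$ is finite. By proposition \ref{Prop.Unfolding} the germs $f,g_1$ are right equivalent.
\end{proof}

\begin{Example}
Let $char(\k)=p\ge5$. Take $f=x^{p+1}+y^{p+1}$ and $g=f+x^p$, the standard counterexample to the Mather-Yau theorem, \cite{Mather-Yau}. These germs have the same Jacobian ideal and the same Tjurina ideal, but different multiplicities. By theorems \ref{Thm.Main} and \ref{Thm.Discriminant}, each of the hypersurfaces $\Bif$, $\Dis$ distinguishes them.
\end{Example}

\subsection{The caustic alone}\label{Sec.Caustic}
\begin{Theorem}\label{Thm.Caustic}
Let $f,g\in\cm^3$ and suppose $\Cau_f\cong\Cau_g$.
\begin{enumerate}[\bf 1.]
\item The germs have the same number of variables, $n$. After a coordinate change $\Jac(f)=\Jac(g)$. Moreover, the germs $(1-s)f+sg$ then have this same Jacobian ideal, for all but finitely many $s\in\k$.
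\item Let $\cO_n=\C\{x\}$. If $f$ is weighted homogeneous, or if $n\le2$, then $f,g$ are contact equivalent.
\end{enumerate}
\end{Theorem}
\begin{proof}
{\bf 1.} By proposition \ref{Prop.Caustic} and part 1 of proposition \ref{Prop.Unfolding}, we can assume $(\di_xF)=(\di_xG)=:I$. At $\la=o$ we get $\Jac(f)=\Jac(g)=:J$. Write $\di_xG=A\cdot\di_xF$. The matrix $(1-s)Id+sA(o)$ is invertible for all but finitely many $s$, which gives the last statement.

{\bf 2.} By \S\ref{Sec.Quoted}.iii it is enough to prove: $(f)+J=(g)+J$.
\begin{itemize}
\item {\bf The weighted homogeneous case.} The ideal $J$ is weighted homogeneous, and it contains the derivatives of $g$. So it contains the derivatives of each weighted homogeneous component of $g$. By Euler's formula it contains these components. Thus $g\in J$, and also $f\in J$. This covers the case $n=1$.

\item {\bf The case $n=2$.} On $C$ the Hessian matrix of $G$ equals $AH$. It is symmetric, so $AH=HA^t$. Hence $A$ induces an endomorphism of $\coker(H|_C)$. This module is annihilated by $\det H$ and has projective dimension one over $\cO_C$. Thus it is a torsion-free $\cO_\Sigma$-module, of rank one. As $\Sigma$ is normal, the endomorphism is the multiplication by a function $a$. Therefore on $C$ we have $A=a\cdot Id+HB$, for some matrix $B$. The symmetry of $AH$ gives $H(B-B^t)H=0$, so $B$ is symmetric.

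Lift $a$ and $B$ to $(\C^2,o)\times\La$, keeping $B$ symmetric. Put $G_1:=G-\frac12(\di_xF)^t\cdot B\cdot\di_xF$. Then $\di_xG_1\equiv a\cdot\di_xF$ modulo $I^2$. At $\la=o$ we get a germ $g_1$ that satisfies
\[
g_1-g\in J^2,\qquad dg_1\in\cO_2\cdot df+J^2\cdot\Omega^1.
\]
Let $R=\cO_2/(f)$, and let $\bar R$ be its normalization. On each branch of the curve $V(f)$ the form $df$ vanishes, and therefore $ord(g_1)>2\cdot ord(J)$. Thus $g_1\in J^2\bar R$. The ideal $J\bar R$ is generated by one element $\eta\in J$, a general linear combination of the derivatives of $f$. Moreover, $J\bar R\subseteq R$, since the Jacobian ideal of a reduced plane curve lies in its conductor. Hence $g_1\in\eta\cdot J\bar R\subseteq\eta R$, and so $g\in(f)+J$. By symmetry $f\in(g)+J$.\qedhere
\end{itemize}
\end{proof}

\begin{Remark}\label{Rem.Open}
We do not know whether the caustic alone always determines the left-right class. In corank $\ge3$, outside the weighted homogeneous case, we do not know this even for the contact class. Without the Maxwell set, Step 3 of theorem \ref{Thm.Main} only gives that $\bar G$ lies in the kernel of $d:\cO_C\to\Omega_{C/\La}$. This kernel is larger than $\cO_\La[\bar F]$ already for $A_3$.
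\end{Remark}

\end{document}
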